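\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}
\newcommand{\Var}{\operatorname{Var}}
\newcommand{\dist}{\operatorname{dist}}
\newcommand{\err}{\operatorname{err}}
\newcommand{\cA}{\mathcal A}
\newcommand{\cU}{\mathcal U}
\newcommand{\bK}{\mathbb K}
\newcommand{\bT}{\mathbb T}
\newcommand{\ms}{\mathsf s}
\newcommand{\mt}{\mathsf t}

\title{Two replicas and a union bound without positivity:\\
the gap of weakly interacting quantum systems\\ under Dobrushin's condition}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We study Hamiltonians $\sum_iH_i+\sum_XV_X$, where each on-site term has a simple ground state and a gap at least $1$. We prove that the gap above the ground-state energy is at least $1-C\sup_i\sum_{X\ni i}|X|\,\|V_X\|$, with a universal constant $C$. No lattice structure, finite range or exponential decay in $|X|$ is assumed. In this class the ground-state energy is not uniformly analytic in the couplings. The proof uses the exchange symmetry of two replicas and a union bound over paths that is valid for operator-valued weights.

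We remove the factor $|X|$ in two cases. One is that of interactions supported on cubes of $\mathbb Z^d$, where we obtain a necessary and sufficient decay condition. The other is that of classical interactions in a transverse field.
\end{abstract}

\section{Weakly interacting quantum systems, and summary of results}

This paper concerns Hamiltonians $K=K_0+V$, where $K_0$ is a sum of gapped on-site terms and $V$ is a weak interaction. We ask how local $V$ must be for the gap to survive, uniformly in the size of the system. Del Vecchio, Fr\"ohlich, Pizzo and Rossi \cite{DFPR} prove a gap of at least $\frac12$ for finite-range interactions on boxes in $\mathbb Z^d$, with finite-dimensional site spaces and a sufficiently small coupling constant. We replace these assumptions by the smallness of one norm. It is the norm that appears in Dobrushin's uniqueness theorem for classical spin systems \cite{Si}.

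The earlier results known to us are of two kinds.
\begin{itemize}
\item Convergent expansions and iterated unitary conjugations cover finite-range interactions \cite{KT,Y,DFPR}, two-body interactions on graphs of bounded degree \cite{BDL}, and summable few-body interactions \cite{LL}. They also cover interactions with $\sup_i\sum_{X\ni i}e^{\kappa|X|}\|V_X\|$ small \cite{YL}; see also \cite{DK}. The last condition is the closest to ours. We replace its exponential weight by a linear one.
\item Quasi-adiabatic continuation \cite{BHM,MZ} covers interactions on $\mathbb Z^d$ supported on balls of radius $R$, with norms decaying in $R$. Michalakis and Zwolak \cite{MZ} state that decay faster than $R^{-d-2}$ suffices. We show that the exact borderline is $R^{-d-1}$.
\end{itemize}
Most of these works allow more general operators $K_0$ than we do. The recent paper \cite{CMS} proves stability of local ground-state expectations under power-law interactions, by a method that does not involve the perturbed gap.

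\subsection{The class of Hamiltonians}

Let $\Lambda$ be a set of $n<\infty$ sites. Each site $i$ carries a separable Hilbert space $\mathcal H_i$ of dimension at least two and a unit vector $\Omega_i$, with associated projection $P_i$. It also carries a self-adjoint, possibly unbounded operator $H_i$ such that
\begin{equation}\label{onsite}
H_i\Omega_i=0,\qquad H_i\ge 1-P_i .
\end{equation}
On $\bigotimes_i\mathcal H_i$ we consider
\begin{equation}
K=K_0+V,\qquad K_0=\sum_{i\in\Lambda}H_i,\qquad V=\sum_{\emptyset\ne X\subseteq\Lambda}V_X,
\end{equation}
where $V_X$ is bounded, self-adjoint, and acts on the sites of $X$. The coupling constant is included in $V$. For $s=0,1$ we put
\[
\|V\|_s:=\max_{i\in\Lambda}\sum_{X\ni i}|X|^s\,\|V_X\| .
\]
Let $E_0\le E_1$ be the two lowest min-max values of $K$, and let $\Delta:=E_1-E_0$. If $\Delta>0$, then $K$ has a unique ground state and no spectrum in $(E_0,E_0+\Delta)$.

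\subsection{Main results}

\begin{thm}\label{main}
Under assumption \eqref{onsite}, $\ \Delta\ge 1-3300\,\|V\|_1$.
\end{thm}

This contains the main theorem of \cite{DFPR}. For their nearest-neighbor model with coupling constant $t$ one has $\|V\|_1\le4d|t|$. Hence $\Delta\ge\frac12$ whenever $|t|\le(26400\,d)^{-1}$. The order $1/d$ is optimal: for $H_i=1-P_i$ and $V_{\{i,j\}}=-t(1-P_i)(1-P_j)$, a level crossing occurs near $t=1/d$ in large boxes. We have not optimized the constant.

The strongest statement of this type would be
\begin{equation}\label{conj}
\Delta\ge1-C\|V\|_0 .
\end{equation}
No weight tending to zero with $|X|$ is possible. Indeed, for $H_i=1-P_i$, the single term $V_X=-(1-\prod_{i\in X}P_i)$ closes the gap. \emph{We do not prove \eqref{conj} in general.} The next two theorems remove the weight $|X|$ for two classes of interactions.

For $\Lambda\subset\mathbb Z^d$, let $B(x,R):=\{y\in\Lambda:|y-x|_\infty\le R\}$.

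\begin{thm}\label{cubes}
Let $\Lambda\subset\mathbb Z^d$ and $V=\sum_{x\in\Lambda}\sum_{R\ge0}V_{x,R}$, where $V_{x,R}$ is self-adjoint, acts on $B(x,R)$, and satisfies $\|V_{x,R}\|\le t f(R)$ with $t,f\ge0$. Then
\[
\Delta\ge1-C_d\,t\sum_{R\ge0}(R+1)^df(R),
\]
where $C_d$ depends only on $d$. If the series diverges, then for every $t>0$ there is a system of this form with $\Delta=0$.
\end{thm}

\begin{thm}\label{diag}
Let $\mathcal H_i=\mathbb C^2$ and $H_i=\frac12(1-\sigma^x_i)$. Let each $V_X$ be an arbitrary real function of $(\sigma^z_i)_{i\in X}$. Then $\Delta\ge1-4\|V\|_0$.
\end{thm}

\noindent\textbf{Organization of the paper.}
Section~\ref{outline} expresses the gap as the decay rate of a sum over histories, each containing a long path. Section~\ref{sieve} proves the union bound, which is the central step. Section~\ref{control} completes the proof of Theorem~\ref{main}. Theorems~\ref{cubes} and~\ref{diag} are proved, independently of it, in Sections~\ref{sec-cubes} and~\ref{sec-diag}. Two locality estimates are deferred to the Appendix.

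\medskip
\noindent\textbf{Notation and conventions.}

1) We write $\Omega=\bigotimes_i\Omega_i$ and $P_X=\prod_{i\in X}P_i$. For numbers $w_v$ and a finite set $G$, we write $w^G=\prod_{v\in G}w_v$.

2) It suffices to treat finite-dimensional $\mathcal H_i$. To see this, choose increasing finite-dimensional subspaces of $\mathcal H_i$ that contain $\Omega_i$ and whose union is a form core for $H_i$. Their tensor products exhaust a form core for $K$. Compressing $K$ to these products preserves the hypotheses, and the min-max values of the compressions converge to those of $K$. From now on all site spaces are finite-dimensional.

\section{Strategy of the proof}\label{outline}

Put $\epsilon:=\|V\|_1$ and $\gamma:=1-4\epsilon$. For Theorem~\ref{main} we may assume $0<\epsilon<1/3300$.

\subsection{Two replicas}

On two copies of the system consider
\[
\bK:=K\otimes1+1\otimes K-2E_0\ge0 .
\]
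Let $\mathbb H_i=H_i\otimes1+1\otimes H_i$ and $\mathbb V_X=V_X\otimes1+1\otimes V_X$. Let $F_i$ exchange the two copies of site $i$. We call a site \emph{odd} if $F_i=-1$. For $S\subseteq\Lambda$, let $\Pi_S$ be the projection onto the states whose set of odd sites is exactly $S$. Then $\Pi_-:=\sum_{|S|\text{ odd}}\Pi_S$ projects onto the antisymmetric vectors. Therefore
\begin{equation}\label{gapodd}
\Delta\ \text{ is the lowest eigenvalue of }\bK\text{ on }\operatorname{Ran}\Pi_- .
\end{equation}
The operator $\mathbb H_i$ commutes with every $F_j$. The operator $\mathbb V_X$ commutes with $F_j$ for $j\notin X$, and with $\prod_jF_j$.

Exchanging replicas on part of a system is the idea behind disagreement percolation \cite{vdB}. A quantum version was combined with a cluster expansion in \cite{AHLW}. The parity argument below is familiar from random currents \cite{Ai}.

\begin{lem}\label{cost}
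For every $D\subseteq\Lambda$, $\ \bK\ge\sum_{j\in D}\frac12(1-F_j)-4\epsilon|D|$.
\end{lem}

\begin{proof}
Write $K=\sum_{j\in D}H_j+K'+W$, where $W$ is the sum of the $V_X$ with $X\cap D\neq\emptyset$. Then $K'$ acts outside $D$, and $\|W\|\le\epsilon|D|$. A product trial state gives $E_0\le\min\operatorname{spec}K'+\epsilon|D|$. Hence $K-E_0\ge\sum_{j\in D}H_j-2\epsilon|D|$. Add this inequality for the two copies and use $\mathbb H_j\ge1-P_j\otimes P_j\ge\frac12(1-F_j)$.
\end{proof}

\subsection{Histories and their paths}

Fix $\delta>0$ with $\delta\|\bK\|<1$, and put $\bT:=1-\delta\bK$. Then $0\le\bT\le1$ and
\[
\bT=B_\emptyset+\sum_{X:\,V_X\ne0}B_X,\qquad B_\emptyset:=1+2\delta E_0-\delta\sum_i\mathbb H_i,\qquad B_X:=-\delta\mathbb V_X .
\]
A \emph{history} of length $M$ is a sequence $h=(S_0,X_1,S_1,\dots,X_M,S_M)$ with $|S_0|$ odd, where each $X_m$ is empty or labels a nonzero interaction term. Its amplitude is the operator
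\[
\mathcal M(h):=\Pi_{S_M}B_{X_M}\Pi_{S_{M-1}}\cdots B_{X_1}\Pi_{S_0}.
\]
Thus $\bT^M\Pi_-=\sum_h\mathcal M(h)$.

We define a graph whose vertex set $\cU$ contains two kinds of objects.
\begin{enumerate}
\item[i)] \emph{Insertions} $(X,m)$, with $V_X\ne0$ and $1\le m\le M$. The insertion is \emph{open} in $h$ if $X_m=X$.
\item[ii)] \emph{Segments} $(j,m,m')$, with $j\in\Lambda$ and endpoints $0\le m<m'\le M+1$. The segment is \emph{open} in $h$ if $\{m,\dots,m'-1\}$ is a maximal interval of times $k$ with $j\in S_k$.
\end{enumerate}
We join $(X,k)$ and $(j,m,m')$, in both directions, if $j\in X$ and $k\in\{m,m'\}$. We add a vertex $\ms$ with an edge to each segment having $m=0$. We also add a vertex $\mt$ with an edge from each segment having $m'=M+1$. Let $\omega(h)\subseteq\cU$ be the set of vertices open in $h$.

\begin{lem}\label{path}
If $\mathcal M(h)\ne0$, there is a walk from $\ms$ to $\mt$ whose intermediate vertices lie in $\omega(h)$.
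\end{lem}

\begin{proof}
By the commutation properties above, each $S_{m-1}\triangle S_m$ is a subset of $X_m$ of even cardinality. Regard the open segments as the edges of a multigraph on $\{0,\dots,M+1\}$. The node $0$ has odd degree $|S_0|$. Each node $1\le m\le M$ has even degree $|S_{m-1}\triangle S_m|$. So a simple path joins $0$ to $M+1$. Two consecutive segments on this path meet at some node $m$, and both are adjacent to the open insertion $(X_m,m)$.
\end{proof}

\subsection{Why a union bound is needed}

If the amplitudes were probabilities, Lemma~\ref{path} and a sum over paths would finish the proof. For operator-valued amplitudes one usually sums over entire clusters instead. This costs a factor exponential in $|X|$, because of the branches of the cluster that lead nowhere.

This cost is unavoidable for any method that also controls complex couplings. Take $H_i=\frac12(1-\sigma_i^z)$ and $V=t\sum_i\sigma^x_i+bP_\Lambda$, so that $\|V\|_1=|t|+n|b|$. Then
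\[
\partial_bE_0\big|_{b=0}=\Big(\tfrac12+\tfrac12(1+4t^2)^{-1/2}\Big)^n ,
\]
which grows exponentially in $n$ for small imaginary $t\ne0$. By Cauchy's estimate, $E_0$ has no holomorphic extension to a fixed polydisc in $(t,nb)$ that is bounded by a polynomial in $n$. A classical counterpart of this phenomenon is studied in \cite{DM}.

We therefore use self-adjointness to bound the total amplitude of all histories in which a prescribed set of vertices is open. The next section shows that such bounds alone give a union bound.

\section{Paths and weights: a union bound without positivity}\label{sieve}

\begin{thm}\label{union}
Consider a finite directed graph on $\cU\cup\{\ms,\mt\}$, with no edge into $\ms$, out of $\mt$, or from $\ms$ to $\mt$. Let $w_v>0$ for $v\in\cU$, and suppose that the sum over walks
\[
Z:=\sum_{\ell\ge1}\ \sum_{\ms\to v_1\to\dots\to v_\ell\to\mt}\ \prod_{k=1}^\ell 20\,w_{v_k}
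\]
is finite. Then there are real numbers $c_G$, indexed by the nonempty sets $G\subseteq\cU$, such that
\begin{enumerate}
\item[(a)] $\sum_{G\subseteq\omega}c_G=1$ whenever $\omega\subseteq\cU$ contains the intermediate vertices of a walk from $\ms$ to $\mt$;
\item[(b)] $\sum_G|c_G|\,w^G\le e^{Z/2}-1$.
\end{enumerate}
\end{thm}

Inclusion-exclusion gives (a), but not (b) in general. We therefore add random shortcuts to the graph. The probability that no shortcut is present will compensate the exponential factors produced by inclusion-exclusion. The estimate is an induction on ratios, in the spirit of \cite{Do}.

\subsection{The random graph}

Delete the vertices that lie on no walk from $\ms$ to $\mt$, and let $A$ be the adjacency matrix. For matrices, put $(A*B)(x,y)=\sum_{u\in\cU}A(x,u)w_uB(u,y)$. With the Catalan numbers $\mathrm{Cat}_\ell\le4^\ell$, define
\[
J:=\sum_{\ell\ge0}5^\ell\,\mathrm{Cat}_\ell\,A^{*(\ell+1)} .
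\]
All entries are finite, because $Z<\infty$ and every walk extends to a walk from $\ms$ to $\mt$. The Catalan recursion gives $J=A+5\,J*J$. Hence
\begin{equation}\label{J}
J\ge A,\qquad J*J\le\tfrac15J,\qquad J(\ms,\mt)\le Z .
\end{equation}
A \emph{source} is a function $\alpha=J(x,\cdot)$ on $\cU$, and a \emph{sink} is a function $\beta=J(\cdot,y)$ on $\cU$. Write $\langle\alpha,\beta\rangle=\sum_u\alpha(u)w_u\beta(u)$. By \eqref{J},
\begin{equation}\label{repro}
\langle\alpha,J(\cdot,u)\rangle\le\tfrac15\alpha(u),\qquad
\langle J(u,\cdot),\beta\rangle\le\tfrac15\beta(u)\qquad(u\in\cU).
\end{equation}

For each $v\in\cU$, take an independent Poisson number of \emph{points} of type $v$, with mean $\zeta_v$. For each ordered pair of distinct points, of types $u$ and $v$, draw an arrow independently with probability $\min\{1,J(u,v)\}$. Write $S\leadsto T$ if a directed path, possibly of length zero, leads from $S$ to $T$.

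Take finite lists of sources $\alpha_1,\dots,\alpha_a$ and sinks $\beta_1,\dots,\beta_b$, with repetitions allowed. Call a matrix $\lambda\in[0,1]^{a\times b}$ \emph{ordered} if $\lambda_{i1}\le\dots\le\lambda_{ib}$ for every $i$. Give each point independent marks $\xi_1,\dots,\xi_a,\eta_1,\dots,\eta_b$, uniform on $[0,1)$. A point of type $v$ belongs to
\[
S_j\quad\text{if }\ \xi_i<\lambda_{ij}\alpha_i(v)\text{ for some }i,
\qquad\qquad
T_j\quad\text{if }\ \eta_j<\beta_j(v).
\]
For ordered $\lambda$ we have $S_1\subseteq\dots\subseteq S_b$. Define
\[
g(\lambda):=\Pr\big(S_j\not\leadsto T_j\text{ for every }j\big).
\]
This is a power series in $\zeta=(\zeta_v)$ with constant term $1$. So $1/g$ and $\log g$ are well-defined formal power series. For any power series we put
\[
\Big\|\sum_\nu a_\nu\zeta^\nu\Big\|_{(N)}:=\sum_{|\nu|\le N}|a_\nu|\prod_vw_v^{\nu_v}.
\]
This seminorm is submultiplicative, and $\|\zeta_uq\|_{(N+1)}=w_u\|q\|_{(N)}$.

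\subsection{The inductive estimate}

\begin{lem}\label{ind}
For every $N\ge0$, all lists of sources and sinks, and all ordered $\lambda,\lambda'$,
\begin{equation}\label{IN}
\|\log g(\lambda)-\log g(\lambda')\|_{(N)}\le\tfrac52\sum_{i,j}|\lambda_{ij}-\lambda'_{ij}|\,\langle\alpha_i,\beta_j\rangle .
\end{equation}
\end{lem}

\begin{proof}
For $N=0$ the left side vanishes. Assume \eqref{IN} for $N$ and all lists.

On the convex set of ordered matrices, each coefficient of $\log g$ is a polynomial in the numbers $\min\{1,\lambda_{ij}\alpha_i(v)\}$. It therefore suffices to prove
\begin{equation}\label{der}
\|\partial_{\lambda_{ij}}\log g\|_{(N+1)}\le\tfrac52\langle\alpha_i,\beta_j\rangle
\end{equation}
at interior points where none of the products $\lambda_{i'j'}\alpha_{i'}(v)$ equals $1$.

\emph{Step 1: the derivative.}
Increasing $\lambda_{ij}$ slightly enlarges $S_j$ and changes nothing else. Differentiate with the numbers of points fixed, and then sum against the Poisson weights. This gives
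\begin{equation}\label{russo}
\partial_{\lambda_{ij}}g=-\sum_{u:\ 0<\lambda_{ij}\alpha_i(u)<1}\zeta_u\,\alpha_i(u)\,\Pr(p\text{ is pivotal}).
\end{equation}
Here $p$ is an additional point of type $u$, with $\xi_i(p)=\lambda_{ij}\alpha_i(u)$. Its other marks and its arrows are random. ``Pivotal'' means that all the constraints $S_k\not\leadsto T_k$ hold, but one of them fails when $p$ is added to $S_j$.

Note that $p\in S_k$ for every $k>j$. We claim that $p$ is pivotal exactly when the following four conditions hold:
\begin{enumerate}
\item[1)] the constraints hold among the old points;
\item[2)] $S_j\not\leadsto p$;
\item[3)] $p\not\leadsto T_k$ for every $k>j$;
\item[4)] $p\leadsto T_j$.
\end{enumerate}
Conditions 1), 3) and 4) are clearly necessary. Condition 2) then follows from 4) and $S_j\not\leadsto T_j$. Conversely, under 1), a path from $S_k$ to $T_k$ must visit $p$. This contradicts 2) if $k\le j$, since $S_k\subseteq S_j$. It contradicts 3) if $k>j$. This proves the claim.

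Thus $\Pr(p\text{ is pivotal})=q_1-q_2$. Here $q_1$ is the probability that 1)--3) hold, and $q_2$ is the probability that 1)--3) hold and 4) fails.

\emph{Step 2: the additional point acts as a source and a sink.}
The old points that receive an arrow from $p$ are distributed like the set generated by a new source $J(u,\cdot)$ with matrix entry $1$. Those that send an arrow to $p$ are distributed like the set generated by a new sink $J(\cdot,u)$. These two sets are independent of each other and of everything else, given the old points.

Enlarge the lists accordingly. Place the new sink immediately before $\beta_j$, and give it the column $(\lambda_{i'j})_{i'}$. Give the new source the entry $1$ in the columns of the sinks $\beta_k$ with $k>j$, and $0$ elsewhere. This matrix is ordered. Call the resulting series $g_1$. Raising the entry of the new source in the column of $\beta_j$ to $1$ gives another ordered matrix, with series $g_2$. Taking account also of the marks of $p$ itself, we obtain
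\begin{align}
q_1&=g_1\prod_{i'\ne i}\big(1-\lambda_{i'j}\alpha_{i'}(u)\big)_+\prod_{k>j}\big(1-\beta_k(u)\big)_+ ,\label{q1}\\
q_2&=q_1\,\big(1-\beta_j(u)\big)_+\,g_2/g_1 .\label{q2}
\end{align}

\emph{Step 3: comparison of $g$, $g_1$ and $g_2$.}
Start with the new row equal to zero, and with the new sink in first position with a zero column. The series is then $g$. Raise the new column until it equals the column of $\beta_1$, and exchange the positions of these two sinks. The exchange changes nothing. Continue in this way until the new column equals that of $\beta_j$. Finally, raise the new row.

Every matrix along the way is ordered. Applying \eqref{IN} at each stage, together with \eqref{repro}, gives
\begin{equation}\label{comp}
\|\log(g_1/g)\|_{(N)}\le\tfrac12\sum_{i'}\lambda_{i'j}\alpha_{i'}(u)+\tfrac12\sum_{k>j}\beta_k(u),
\qquad
\|\log(g_2/g_1)\|_{(N)}\le\tfrac12\beta_j(u).
\end{equation}

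\emph{Step 4: compensation.}
For $x\ge0$ we have $(1-x)_+e^{x/2}\le1$. So the products in \eqref{q1} absorb every term of the first bound in \eqref{comp}, except the term $i'=i$. That term is less than $\frac12$. Hence $\|q_1/g\|_{(N)}\le e^{1/2}$.

With $x=\beta_j(u)$, the second bound in \eqref{comp} gives
\[
\|1-(1-x)_+\,g_2/g_1\|_{(N)}\le\min\{1,x\}+(1-x)_+(e^{x/2}-1)\le\tfrac32x .
\]
By \eqref{q2}, it follows that
\[
\|(q_1-q_2)/g\|_{(N)}\le\tfrac32e^{1/2}\beta_j(u)\le\tfrac52\beta_j(u).
\]
Inserting this into \eqref{russo} proves \eqref{der}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{union}]
Take the single source $J(\ms,\cdot)$ and the single sink $J(\cdot,\mt)$. Then $g(0)=1$. By Lemma~\ref{ind} and \eqref{J}, the series $g:=g(1)$ satisfies $\|\log g\|_{(N)}\le Z/2$ for every $N$. Hence $\|g-1\|_{(N)}\le e^{Z/2}-1$. Let $-c_G$ be the coefficient of $\zeta^G$ in $g$. This gives (b).

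The number $1-\sum_{G\subseteq\omega}c_G$ is the coefficient of $\zeta^\omega$ in $e^{\sum_v\zeta_v}g$. This coefficient is the probability that $S_1\not\leadsto T_1$, given that there is exactly one point of each type in $\omega$ and no other point. Since $J\ge A$, every edge of the original graph between distinct vertices of $\omega\cup\{\ms,\mt\}$ is present almost surely. So this probability is zero if $\omega$ contains a walk from $\ms$ to $\mt$. This gives (a).
\end{proof}

\section{Control of the amplitudes, and the gap}\label{control}

We return to the graph of Section~\ref{outline} and assign the weights
\[
w_{(X,m)}:=2\delta e^{\delta n}\|V_X\|,\qquad w_{(j,m,m')}:=e^{-\gamma\delta(m'-m-1)} .
\]

\begin{lem}\label{moments}
For every $G\subseteq\cU$, $\ \big\|\sum_{h:\,\omega(h)\supseteq G}\mathcal M(h)\big\|\le w^G$.
\end{lem}

\begin{proof}
We may assume that the sum is not empty. Then $G$ contains at most one insertion at each time, and segments of $G$ on the same site cover disjoint intervals of times.

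The condition $\omega(h)\supseteq G$ restricts each $S_k$ and each $X_k$ separately. So the sum equals
\[
Q_MY_MQ_{M-1}\cdots Y_1Q_0 .
\]
Here $Q_k$ is the sum of the projections $\Pi_S$ allowed at time $k$. Moreover, $Y_k=B_X$ if $(X,k)\in G$, and $Y_k=\bT$ if $G$ has no insertion at time $k$.

Let $D_k$ be the set of sites $j$ for which $G$ contains a segment $(j,m,m')$ with $m<k<m'$. All sites of $D_k$ are odd on the ranges of both $Q_k$ and $Q_{k-1}$. Lemma~\ref{cost} and $\bT\ge0$ give
\[
\|Q_k\bT Q_{k-1}\|\le1-\gamma\delta|D_k|\le e^{-\gamma\delta|D_k|}.
\]
Since $|D_k|\le n$, we also have $\|B_X\|\le w_{(X,k)}e^{-\gamma\delta|D_k|}$. Multiply these bounds over $k$. The lemma follows because $\sum_k|D_k|$ equals the sum of $m'-m-1$ over the segments of $G$.
\end{proof}

\begin{lem}\label{walks}
Let $\mu:=1-3300\epsilon$. If $\delta$ is small enough, then $Z\le C e^{-\mu\delta M}$, with $C$ independent of $M$.
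\end{lem}

\begin{proof}
A walk from $\ms$ to $\mt$ has the form $e_0,v_1,e_1,\dots,v_\ell,e_\ell$, with $\ell\ge0$. Here $e_k$ is a segment on some site $j_k$, and $v_k$ is an insertion at some time $m_k$. Put $m_0=0$ and $m_{\ell+1}=M+1$. Then $m_k$ and $m_{k+1}$ are endpoints of $e_k$, possibly the same one. Multiply the weight of the walk by
\[
1=e^{-\mu\delta(M+1)}\prod_{k=0}^\ell e^{\mu\delta(m_{k+1}-m_k)} .
\]
Given $j_k$ and $m_k$, the sum of $20\,w_{e_k}e^{\mu\delta(m_{k+1}-m_k)}$ over $e_k$ and $m_{k+1}$ is at most
\[
20\sum_{p\in\mathbb Z\setminus\{0\}}e^{-\gamma\delta(|p|-1)}\big(1+e^{\mu\delta p}\big)\le\frac{80\,e^\delta}{\delta(\gamma-\mu)}=:b .
\]
Given $j_k$ and $m_{k+1}$, the sum of $20\,w_{v_{k+1}}$ over $v_{k+1}$ and $j_{k+1}$ is at most
\[
40\,\delta e^{\delta n}\sum_{X\ni j_k}|X|\,\|V_X\|\le40\,\delta e^{\delta n}\epsilon=:a .
\]
Since $\gamma-\mu=3296\,\epsilon$, we have $ab=\frac{3200}{3296}e^{\delta(n+1)}$, which is less than $1$ for small $\delta$. There are $n$ choices of $j_0$. Thus $Z\le nb\,(1-ab)^{-1}e^{-\mu\delta M}$.
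\end{proof}

\begin{proof}[Proof of Theorem~\ref{main}]
By Lemma~\ref{path} and Theorem~\ref{union}(a),
\[
\bT^M\Pi_-=\sum_h\mathcal M(h)\sum_{G\subseteq\omega(h)}c_G=\sum_Gc_G\sum_{h:\,\omega(h)\supseteq G}\mathcal M(h).
\]
By \eqref{gapodd}, Lemma~\ref{moments} and Theorem~\ref{union}(b),
\[
(1-\delta\Delta)^M=\|\bT^M\Pi_-\|\le e^{Z/2}-1 .
\]
Use Lemma~\ref{walks}, take $M$-th roots and let $M\to\infty$. This gives $1-\delta\Delta\le e^{-\mu\delta}$. Letting $\delta\to0$ yields $\Delta\ge\mu$.
\end{proof}

\section{Interactions supported on cubes}\label{sec-cubes}

Here we follow the quasi-adiabatic scheme of \cite{BHM,MZ}, with one change. The interactions are switched on in order of increasing size, an ordering also used in \cite{DFPR}. Each one is then handled in its own unit of length, so that no volume factors appear. Constants $C$ in this section and in the Appendix depend only on $d$.

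\subsection{Scales and locality}

By norm continuity we may assume that only finitely many radii occur. Let $L_r=16^r$ for $r\ge0$. A radius $R$ has \emph{scale} $r$ if $r$ is the least index with $R\le L_r$. For $y\in L_r\mathbb Z^d$, let $W_{r,y}$ be the sum of the $V_{x,R}$ of scale $r$ with $x\in y+[0,L_r)^d$. Put $W_r=\sum_yW_{r,y}$. Then $W_{r,y}$ acts on $B(y,2L_r)$, and
\[
\|W_{r,y}\|\le\mu_r:=L_r^d\sum_{R\text{ of scale }r}tf(R),\qquad
\bar\mu:=\sum_r\mu_r\le16^d\,t\sum_R(R+1)^df(R).
\]
It suffices to prove $\Delta\ge1-C\bar\mu$ when $\bar\mu$ is below a threshold depending only on $d$.

Let $\cA(y,R)$ be the algebra of operators acting on $B(y,R)$. Let $\mathbb E_{y,R}$ take the expectation in $\bigotimes\Omega_i$ over the sites outside $B(y,R)$. It is a projection of norm one onto $\cA(y,R)$.

For an automorphism $\varphi$, let $\err_\varphi(R,D)$ be the supremum, over $y$ and over $A$ in the unit ball of $\cA(y,R)$, of the distance from $\varphi(A)$ to the unit ball of $\cA(y,R+D)$. Then $\err_\varphi\le1$, and
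\begin{equation}\label{sub}
\err_{\varphi\circ\varphi'}(R,D+D')\le\err_{\varphi'}(R,D')+\err_\varphi(R+D',D).
\end{equation}

Let $\theta\in\{1,\frac15\}$. A \emph{$\theta$-flow of scale $r$} is an automorphism $A\mapsto U(s)^*AU(s)$, with $|s|\le1$, where $i\dot U=\sum_{y\in L_r\mathbb Z^d}G_y(s)U$ and $U(0)=1$. The $G_y(s)$ are required to be self-adjoint and continuous in $s$, with only finitely many nonzero, and to satisfy
\begin{equation}\label{flow}
\|G_y(s)\|\le1,\qquad\dist\big(G_y(s),\cA(y,kL_r)\big)\le e^{-4k^\theta}\quad(k=1,2,\dots).
\end{equation}
Lemma~\ref{many} shows that a product $\varphi$ of $\theta$-flows, one of each scale $0,\dots,r$, satisfies
\begin{equation}\label{multi}
\err_\varphi(R,D)\le C(1+R/L_r)^d\,e^{-\frac12(D/L_r)^\theta}.
\end{equation}

\begin{lem}\label{LR}
Let $\bar\mu$ be small and $0\le c\le1$. Let $\tau_s$ be the Heisenberg dynamics of $K_0+W_0+\dots+W_{r-1}+cW_r$. For $|s|\le1$, $\tau_s$ satisfies \eqref{multi} with $\theta=1$.
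\end{lem}

\begin{proof}
We show by induction on $r$ that $\tau_s$ is an on-site automorphism followed by $1$-flows of scales $0,\dots,r$. Let $\tau'_s$ be the dynamics without $W_r$. In the interaction picture, $\tau_s$ is $\tau'_s$ followed by the flow with generators $G_y(s)=c\,\tau'_s(W_{r,y})$. We have $\|G_y(s)\|\le\mu_r$. For $k\ge2$, the bound \eqref{multi} at scale $r-1$ gives
\[
\dist\big(G_y(s),\cA(y,kL_r)\big)\le C\mu_re^{-8(k-2)} .
\]
For $r=0$ this distance is zero. Hence \eqref{flow} holds if $\bar\mu$ is below a threshold independent of $r$.
\end{proof}

\subsection{The unitary conjugation and the relative bound}

\begin{proof}[Proof of Theorem~\ref{cubes}]
There is an even real function $\chi$ with $\int\chi=1$ and $|\chi(s)|\le Ce^{-|s|^{1/2}}$, whose Fourier transform vanishes for frequencies of modulus at least $\frac12$; see \cite{BMNS}. Let $\tilde\chi$ be the odd function equal to $\int_s^\infty\chi$ for $s>0$.

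For $u\in[r,r+1]$, let $K(u)=K_0+W_0+\dots+W_{r-1}+(u-r)W_r$, with dynamics $\tau^u$. Put
\[
\mathcal F_u(A)=\int\chi(s)\tau^u_s(A)\,ds,\qquad\mathcal J_u(A)=\int\tilde\chi(s)\tau^u_s(A)\,ds .
\]
Integration by parts gives $i[K(u),\mathcal J_u(A)]=\mathcal F_u(A)-A$. Define $U(u)$ by $U(0)=1$ and $i\dot U=-\mathcal J_u(W_r)U$ on each interval $[r,r+1]$. Then $\tilde K(u):=U^*K(u)U$ satisfies
\begin{equation}\label{Kdot}
\frac{d}{du}\tilde K(u)=\sum_y\Phi_y(u),\qquad\Phi_y(u):=U^*\mathcal F_u(W_{r,y})U .
\end{equation}

\emph{Locality.}
Let $k\ge3$ and $T=\lceil\sqrt k\,\rceil$. Split any time $|s|\le T$ into $T$ equal steps. Lemma~\ref{LR} and \eqref{sub} give
\[
\dist\big(\tau^u_s(W_{r,y}),\cA(y,kL_r)\big)\le C\mu_rTk^de^{-(k-2)/(2T)} .
\]
The times $|s|>T$ contribute at most $C\mu_re^{-\sqrt T/2}$ to either integral. So $\mathcal F_u(W_{r,y})$ and $\mathcal J_u(W_{r,y})$ have norm at most $C\mu_r$, and they lie within $C\mu_re^{-4k^{1/5}}$ of $\cA(y,kL_r)$ for every $k\ge1$.

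For small $\bar\mu$, conjugation by $U(u)$ is therefore a product of $\frac15$-flows of scales $0,\dots,r$. Applying \eqref{multi} with $R=D=kL_r$, we obtain
\begin{equation}\label{Philoc}
\|\Phi_y(u)\|\le C\mu_r,\qquad\dist\big(\Phi_y(u),\cA(y,2kL_r)\big)\le C\mu_rk^{-d-2}.
\end{equation}

\emph{The gap.}
Suppose that $K(u)$ has a simple ground state and a gap at least $\frac12$ for all $u\le u_*$. For such $u$, the choice of $\chi$ makes each $\Phi_y(u)$ commute with the ground-state projection of $\tilde K(u)$. By \eqref{Kdot} and first-order perturbation theory, this projection is constant. It therefore equals $P_\Lambda$. Hence $\Phi:=\Phi_y(u)-\langle\Omega,\Phi_y(u)\Omega\rangle$ annihilates $\Omega$.

Write $\Phi=\sum_{k\ge1}\Phi^{(k)}$, where the first $k$ terms add up to $\mathbb E_{y,2kL_r}\Phi$. Each $\Phi^{(k)}$ is self-adjoint and satisfies $\Phi^{(k)}P_{B(y,2kL_r)}=0$. With \eqref{Philoc} and \eqref{onsite}, this gives
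\[
\pm\Phi^{(k)}\le C\mu_rk^{-d-2}\big(1-P_{B(y,2kL_r)}\big)\le C\mu_rk^{-d-2}\sum_{i\in B(y,2kL_r)}H_i .
\]
For fixed $k$, a site lies in at most $Ck^d$ of these cubes. Sum over $y$ and $k$, and integrate \eqref{Kdot}. Up to an additive constant, $\tilde K(u_*)$ annihilates $\Omega$ and is bounded below by $(1-C\bar\mu)K_0$.

Thus the gap at $u_*$ is at least $1-C\bar\mu$, which exceeds $\frac34$ for small $\bar\mu$. By continuity, $u_*$ can be taken to be the end of the path. This proves the lower bound.

\emph{Necessity.}
Suppose that the series diverges. Choose $R_0$ with $t\sum_{R\le R_0}(2R+1)^df(R)>1$. Let $\Lambda=[-R_0,R_0]^d\cap\mathbb Z^d$, $\mathcal H_i=\mathbb C^2$ and $H_i=1-P_i$. For $0\le s\le t$, put $V_{x,R}=-sf(R)(1-P_{B(x,R)})$ if $R\le R_0$, and $V_{x,R}=0$ otherwise.

The Hamiltonian is diagonal in a product basis, and $\Omega$ has energy $0$ for every $s$. At $s=0$ it is the unique ground state. At $s=t$, the configuration with only the origin excited has negative energy. So the ground state is degenerate for some $s\in(0,t)$.
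\end{proof}

\section{Classical interactions in a transverse field}\label{sec-diag}

In this case the path measure is positive, and we can condition on auxiliary variables. These variables are in the spirit of \cite{ES} and of the event-field dynamics described in \cite{Han}. The eigenvalue argument is a form of trickle-down \cite{Op,AKV}. Two-body models of this type are studied algorithmically in \cite{Vu}, under a spectral condition on the couplings.

\begin{proof}[Proof of Theorem~\ref{diag}]
\emph{Step 1: auxiliary variables.}
Let $\nu_0$ be the law of a path $y=(\sigma^m)_{|m|\le M}$ in $\{\pm1\}^\Lambda$ whose coordinates are independent stationary Markov chains with transition matrices $e^{-\delta H_i}$. Let $\nu\propto\nu_0\exp(-\delta\sum_mV(\sigma^m))$.

For $a=(X,\xi,m)$ with $\xi\in\{\pm1\}^X$, put
\[
I_a=\{\sigma^m_X=\xi\},\qquad r_a=\delta\big(\|V_X\|-V_X(\xi)\big)\in\big[0,2\delta\|V_X\|\big].
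\]
Then $\nu\propto\nu_0\exp(\sum_ar_a1_{I_a})$. Draw $y$ from $\nu$. Given $y$, draw independent Poisson variables $\omega_a$ with means $r_a1_{I_a}(y)$. The joint weight is proportional to $\nu_0(y)\prod_a(r_a1_{I_a}(y))^{\omega_a}/\omega_a!$. So the law $\nu_\omega$ of $y$ given $\omega$ is $\nu_0$ conditioned on the events $I_a$ with $\omega_a>0$. Under $\nu_\omega$ the chains are still independent, and some of their values are pinned.

\emph{Step 2: an inequality for pinned chains.}
Fix $\omega$, a site $i$, and times $m<m'$. Put $\rho=e^{-\delta(m'-m)}$. If the chain is pinned somewhere in $[m,m']$, then $\sigma_i^m$ and $\sigma_i^{m'}$ are independent. Otherwise their joint law has the form $p_{ss'}=\alpha(s)\beta(s')(1+\rho ss')$.

In that case put $A=\sqrt{p_{++}p_{--}}$ and $B=\sqrt{p_{+-}p_{-+}}$. The covariance is $4(A^2-B^2)$. By Cauchy--Schwarz, both variances are at least $4(A+B)^2$. So the correlation coefficient lies between $0$ and $(A-B)/(A+B)=\rho$.

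Let $\mathsf P_m$ be the orthogonal projection in $L^2(\nu_\omega)$ onto the mean-zero functions of $\sigma^m$. Taking tensor products over the sites gives $\|\mathsf P_m\mathsf P_{m'}\|\le e^{-\delta|m-m'|}$. By the Schur test,
\[
\Big\|\sum_m\mathsf P_m\Big\|\le\sum_{k\in\mathbb Z}e^{-\delta|k|}=\coth(\delta/2).
\]
Next, the coordinates of $\sigma^m$ are independent. Decompose $\mathsf P_mf=\sum_{S\ne\emptyset}f_S$ orthogonally, according to the set $S$ of coordinates involved. Then
\[
\sum_X\|V_X\|\Var_{\nu_\omega}\big(\nu_\omega(f\,|\,\sigma_X^m)\big)=\sum_{S\neq\emptyset}\|f_S\|^2\sum_{X\supseteq S}\|V_X\|\le\|V\|_0\,\|\mathsf P_mf\|^2 .
\]
Combining the last two bounds, with $\vartheta:=2\delta\coth(\delta/2)\|V\|_0$, we obtain
\begin{equation}\label{shearer}
\sum_ar_a\,\nu_\omega(I_a)\big(\nu_\omega(f\,|\,I_a)-\nu_\omega(f)\big)^2\le\vartheta\,\Var_{\nu_\omega}(f).
\end{equation}

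\emph{Step 3: conservation of variance.}
The operator $f\mapsto E[\,E[f|\omega]\,|\,y]$ is self-adjoint and nonnegative on $L^2(\nu)$. Let $f$ be an eigenfunction with mean zero, variance one and eigenvalue $\lambda$. Put $\Psi(\omega)=\nu_\omega(f)$. Then
\[
E\Var(f|\omega)=1-\lambda,\qquad E\Var(\Psi|y)=\lambda-\lambda^2 .
\]
We have $\lambda<1$, because $\omega=0$ has positive probability and $\nu_0$ has full support.

Let $\omega+a$ denote $\omega$ with $\omega_a$ increased by one. The Poincar\'e inequality for independent Poisson variables \cite{LP} states that
\[
\Var(\Psi|y)\le\sum_ar_a1_{I_a}(y)\,E\big[(\Psi(\omega+a)-\Psi(\omega))^2\,\big|\,y\big].
\]
Take expectations, and use $\Psi(\omega+a)=\nu_\omega(f|I_a)$ together with \eqref{shearer}. This gives $\lambda(1-\lambda)\le\vartheta(1-\lambda)$, so $\lambda\le\vartheta$. Therefore $(1-\vartheta)\Var_\nu f\le E\Var(f|\omega)$ for every $f$.

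\emph{Step 4: the gap.}
Let $f$ depend only on $\sigma^0$. Variance tensorizes under $\nu_\omega$, and conditioning decreases variance on average. Hence
\[
(1-\vartheta)\Var_\nu f\le\sum_iE\Var\big(f\,|\,\omega,\sigma^0_{\Lambda\setminus i}\big)\le\sum_iE\Var\big(f\,|\,\sigma^0_{\Lambda\setminus i}\big).
\]
Let $\delta\to0$ with $M\delta$ fixed, and then let $M\delta\to\infty$. Then $\vartheta\to4\|V\|_0$. By the Trotter formula, the law of $\sigma^0$ tends to $\psi^2$, where $\psi>0$ is the normalized Perron--Frobenius ground state of $K$. Summing over unordered pairs $\{\sigma,\sigma'\}$ that differ at one site, we get
\begin{align*}
(1-4\|V\|_0)\Var_{\psi^2}f
&\le\sum_{\{\sigma,\sigma'\}}\frac{\psi(\sigma)^2\psi(\sigma')^2}{\psi(\sigma)^2+\psi(\sigma')^2}\,\big(f(\sigma)-f(\sigma')\big)^2\\
&\le\sum_{\{\sigma,\sigma'\}}\tfrac12\psi(\sigma)\psi(\sigma')\big(f(\sigma)-f(\sigma')\big)^2
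=\langle f\psi,(K-E_0)f\psi\rangle .
\end{align*}
Every real vector has the form $f\psi$, so the theorem follows.
\end{proof}

\appendix
\section{Appendix}

We use the Lieb--Robinson bound in its series form; see \cite[Section 3]{NSY}. Let $\varphi$ be the Heisenberg evolution up to a time $|s|\le1$ generated by $\sum_YG_Y(s)$, where $G_Y(s)$ acts on $Y$. If $A$ and $B$ have disjoint supports, then
\begin{equation}\label{series}
\|[\varphi(A),B]\|\le2\|A\|\|B\|\sum_{m\ge1}\frac{2^m}{m!}\sum_{Y_1,\dots,Y_m}\ \prod_{l=1}^m\sup_s\|G_{Y_l}(s)\| .
\end{equation}
The inner sum runs over chains in which consecutive sets intersect, $Y_1$ meets the support of $A$, and $Y_m$ meets the support of $B$. Combining such bounds scale by scale is an idea known from the study of power-law light cones \cite{Tr}.

\begin{lem}\label{one}
A $\theta$-flow $\varphi$ of scale $r$ satisfies $\err_\varphi(R,D)\le C(1+R/L_r)^de^{-(D/L_r)^\theta}$.
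\end{lem}

\begin{proof}
Put $L=L_r$. Telescoping with the maps $\mathbb E_{y,kL}$ gives $G_y=\sum_{k\ge1}G_{y,k}$, where $G_{y,k}\in\cA(y,kL)$ and $\|G_{y,k}\|\le Ce^{-4k^\theta}$.

Let $A\in\cA(x,R)$ with $\|A\|\le1$, and let $B$ be a unitary acting outside $B(x,R+D)$. A chain in \eqref{series}, made of cubes of radii $k_1L,\dots,k_mL$, satisfies $2L\sum_lk_l\ge D$. Hence $2\sum_lk_l^\theta\ge(D/L)^\theta$. At most $C(1+R'/L)^dk^d$ of the cubes $B(y,kL)$ meet a given cube of radius $R'$. So the sum over chains of length $m$ is at most
\[
(1+R/L)^de^{-(D/L)^\theta}\Big(C\sum_{k\ge1}k^{2d}e^{-2k^\theta}\Big)^m .
\]
Summing over $m$ bounds $\|[\varphi(A),B]\|$ by the stated expression. The Haar average of $B^*\varphi(A)B$ lies in the unit ball of $\cA(x,R+D)$ and is the required approximation.
\end{proof}

\begin{lem}\label{many}
A product of $\theta$-flows, one of each scale $0,\dots,r$ and in any order, satisfies \eqref{multi}.
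\end{lem}

\begin{proof}
Put $u=D/L_r$. We may assume $u\ge1$, since $\err_\varphi\le1$. Allot the distance $\frac34\,4^{-p}D$ to the flow of scale $r-p$. These distances add up to at most $D$. By \eqref{sub} and Lemma~\ref{one},
\[
\err_\varphi(R,D)\le C\sum_{p\ge0}16^{pd}\,(1+R/L_r+u)^d\exp\big(-\tfrac34\,4^{p\theta}u^\theta\big).
\]
Now use $\frac34\,4^{p\theta}u^\theta\ge\frac12u^\theta+\frac18u^\theta+\frac18\,4^{p\theta}$. The second term on the right absorbs the factor $(1+u)^d$, and the third makes the sum over $p$ converge.
\end{proof}

\end{document}
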